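\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{remark}
\newtheorem*{unremark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Em}[1]{\textbf{#1}}
\def\ee{\epsilon}
\def\zz{{\bf z}}
\def\xx{{\bf x}}
\def\rr{{\bf r}}
\def\uu{{\bf u}}
\def\nn{{\boldsymbol\nu}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\N{{\mathbb N}}
\def\OO{{\mathcal O}}
\def\M{{\mathcal M}}
\def\RR{{\mathcal R}}
\def\PP{{\mathcal P}}
\def\UU{{\mathcal U}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Norm}{Norm}
\def\Cox{\hfill $\Box$}

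\begin{document}

\begin{titlepage}
\begin{center}
{\large \bf An effective Skolem--Mahler--Lech theorem for constant terms\\
and multi-affine diagonals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5ex}

\begin{abstract}
Follow the coefficients of a rational generating function $P/Q^e$ in $d$
variables along a lattice ray. When several saddles contribute, the
asymptotic formula oscillates and does not say which coefficients vanish.
Under a condition on the Newton polytope of $Q$ and a nondegeneracy
condition, we prove that the zeros form a finite set together with finitely
many arithmetic progressions. For algebraic input we give an algorithm that
finds them all. The result applies in every positive direction to
$P/(1-yB(\xx))^e$, where $B$ is any polynomial, and to $1/Q$ whenever $Q$
has degree at most one in each variable. In particular, the constant term of
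the $n^{th}$ power of any complex Laurent polynomial is nonzero for all large
multiples $n$ of its period. This answers Rubel's question on zeros of
P-recursive sequences, effectively, for all constant term sequences.
\end{abstract}

\vfill
\noindent{Subject class: 05A15, 11B37, 11J91}
\end{titlepage}

\section{Introduction}

Let $F(\zz)=\sum_\rr f_\rr\zz^\rr$ be a rational power series in $d$
variables with denominator $Q$. Analytic combinatorics in several variables
estimates $f_\rr$, as $\rr\to\infty$ in a given direction, by adding up
contributions from a set $\Xi$ of saddles on the variety $\{Q=0\}$. When this
variety is a smooth curve, DeVries, van der Hoeven and Pemantle~\cite{DHP}
showed how to compute $\Xi$. For later work in higher dimensions,
see~\cite{MS,BMP,PWM}.

If $\Xi$ is a single point with a nonzero contribution, one obtains an
asymptotic equivalent for $f_\rr$. If $\Xi$ has several points, their
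contributions may cancel. For example, take $F=1/(1-y(1+x-cx^3))$ with $c>0$.
Two conjugate saddles govern the diagonal, and
\begin{equation}\label{eq:cos}
f_{nn}=C\,n^{-1/2}R^n\left(\cos(n\vartheta+\varphi)+O(1/n)\right),
\qquad Re^{i\vartheta}=1+(27c/4)^{1/3}e^{i\pi/3}.
\end{equation}
When $\vartheta/\pi$ is irrational, the cosine is $O(1/n)$ infinitely often.
At those indices the formula does not even say whether $f_{nn}$ is zero.
Exact cancellation does happen: $f_{33}=0$ when $c=1/3$. To complete the
analysis, one wants to know that such accidents are finite in number, and
one wants to find them.

For $d=1$, finiteness is the Skolem--Mahler--Lech theorem: the vanishing
coefficients of a rational function are indexed by a finite set together with
finitely many arithmetic progressions. Finding the finite set is the Skolem
Problem, which is still open~\cite{survey}. For $d\geq2$, the coefficients
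along a ray satisfy a recurrence with polynomial coefficients, and
Rubel~\cite[Problem~16]{Rubel} asked whether the Skolem--Mahler--Lech theorem
holds for such recurrences. B\'ezivin~\cite{Bezivin} and
Methfessel~\cite{Methfessel} proved it with a set of density zero in place of
the finite set. Bell, Burris and Yeats~\cite{BBY} proved it in full when the
two extreme coefficients of the recurrence are constants; see also
Wibmer~\cite{Wibmer}. The proof in~\cite{BBY} interpolates the sequence by
$p$-adic analytic functions. It is ineffective, and the same paper shows that
the interpolation fails at every prime $p\geq5$ already for $\binom{2n}{n}$.
The Legendre polynomials, which satisfy a recurrence of order two, were
settled only recently. Kadets, Mangoubi and Weller Weiser showed that a
nonzero number is a root of only finitely many of them (see~\cite{KM} for the
approach by $2$-adic interpolation), and Deng~\cite{Deng} proves that it is a
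root of at most one.

This paper answers Rubel's question, effectively, for a class of sequences in
which the dimension, the order of the recurrence and the number of saddles
are all unbounded. The simplest case to state concerns the constant term
$\ct$ of a Laurent polynomial.
\begin{quote}\em
Let $\Lambda$ be a complex Laurent polynomial in any number of variables.
Suppose that $\ct(\Lambda^n)\neq0$ for some $n\geq1$, and let $q$ be the
greatest common divisor of all such $n$. Then $\ct(\Lambda^n)\neq0$ for every
sufficiently large multiple $n$ of $q$. For any Laurent polynomial $g$, on
each residue class modulo $q$, the sequence $\ct(g\Lambda^n)$ is either
identically zero or has finitely many zeros. If the coefficients are
algebraic, the zeros can be computed.
\end{quote}
For positive coefficients, the first assertion is the familiar fact about the
period of a random walk. For complex coefficients, even the existence of one
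nonzero term is a substantial theorem: Duistermaat and van der
Kallen~\cite{DK} showed that there is one exactly when the Newton polytope of
$\Lambda$ contains the origin. Our general result is
Theorem~\ref{th:rational}. It allows any denominator and ray satisfying a
lattice point condition, provided that $1/Q$ has a nonzero coefficient on the
ray beyond the origin. No smoothness or minimality is assumed. We do not
reach all rational functions, and the obstacle is described at the end of
the paper.

The proof uses many large primes in place of one fixed prime. If $n=i+mp$
with $i$ small compared with $p$, a congruence of Lucas type makes the
$n^{th}$ term a known multiple of the $i^{th}$ term modulo $p$. We interpolate
the first $l$ terms, up to scalars, by polynomials of degree less than $l$. A
zero at $n$ then yields a nonzero algebraic integer with more prime factors
than its size allows.

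Several ingredients are borrowed. The congruence for constant terms appears in
Bostan, Straub and Yurkevich~\cite{BSY}; see also~\cite{RY,Straub}.
Representations $n=i+mp$ were used for zeros of recurrences with constant
coefficients by Luca, Ouaknine and Worrell~\cite{LOW}. Perelli and
Zannier~\cite{PZ} played auxiliary polynomials against congruences modulo many
primes. The use of high powers, the zero estimate and the control of
denominators are difference analogues of arguments of Siegel, Shidlovskii and
the Chudnovskys; see~\cite{CC} and~\cite[Chapter~VIII]{DGS}.

The paper is arranged in three further sections. Section~\ref{sec:background}
collects what we need about recurrences (Section~\ref{ss:rec}), number fields
(Section~\ref{ss:nf}) and congruences (Section~\ref{ss:lucas}).
Section~\ref{sec:ident} states the finiteness results
(Theorems~\ref{th:abstract} and~\ref{th:rational} and
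Corollary~\ref{cor:ct}) and derives them from one nonvanishing estimate
(Proposition~\ref{pr:main}). Section~\ref{sec:computation} turns the proof
into a procedure (Algorithm~\ref{alg:1} and Theorem~\ref{th:alg}) and
discusses the cases left open.

\section{Background}\label{sec:background}

The results of this section are known, or are small variations on known
results. We write $\N=\{0,1,2,\ldots\}$. Throughout, $K$ is a number field of
degree $\kappa$ with ring of integers $\OO$. For $\alpha\in K$, let
$\|\alpha\|$ be the largest modulus of a conjugate of $\alpha$. For a vector,
$\|\cdot\|$ is the maximum over the coordinates.

\subsection{Recurrences}\label{ss:rec}

A sequence $b=(b_n)_{n\in\N}$ in $K$ is \Em{P-recursive} if
\begin{equation}\label{eq:rec}
\psi_0(n)b_n+\psi_1(n)b_{n+1}+\cdots+\psi_\rho(n)b_{n+\rho}=0
\qquad(n\in\N)
\end{equation}
for some $\psi_j\in K[X]$ with $\psi_0\psi_\rho\neq0$. This class is closed
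under sums, products, shifts and restriction to arithmetic
progressions~\cite{Stanley}. It contains the coefficients of a rational power
series along any lattice ray~\cite{Lipshitz}. In each case a recurrence can
be computed.

Let $n_0\in\N$ exceed the integer roots of $\psi_0\psi_\rho$. Then $\rho$
consecutive zeros at indices $\geq n_0$ force $b_n=0$ for all $n\geq n_0$.
Consequently one can decide whether $b$ is eventually zero, and if so, from
which index. If it is not, one can compute a \Em{gap bound}: an integer
$\gamma\geq1$ such that any $\gamma$ consecutive terms include a nonzero one.

Two sequences have the same \Em{germ} if they agree for all large $n$. Germs
form a reduced $K(X)$-algebra, in which $X$ is the germ of the sequence
$(n)$. The shift $(\sigma b)_n=b_{n+1}$ is a ring automorphism of this
algebra.

Call $b$ \Em{globally bounded} if there is an integer $M\geq2$ with
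\begin{equation}\label{eq:gb}
M^{n+1}b_n\in\OO\quad\mbox{and}\quad\|b_n\|\leq M^{n+1}\qquad(n\in\N).
\end{equation}
The generating function of a globally bounded P-recursive sequence is a
$G$-function. The next theorem is therefore a special case of results of the
Chudnovskys, Andr\'e and Katz; see~\cite[Section~3]{Andre}
or~\cite[Chapters~III, VII and~VIII]{DGS}.

\begin{thm}[rational exponents]\label{th:ACK}
Let $b\neq0$ be P-recursive and globally bounded. A nonzero operator of least
order in $K(t)[d/dt]$ annihilating $\sum b_nt^n$ has only regular
singularities on the projective line, and all its exponents are rational.
\Cox
\end{thm}

\begin{cor}\label{cor:roots}
For such a sequence, the recurrence~\eqref{eq:rec} may be chosen so that
$\psi_0$ is monic and has only rational roots.
\end{cor}

\noindent{\sc Proof:} Multiply the operator by a rational function to put it
in the form $\sum_{j=0}^\rho t^j\chi_j(t\,d/dt)$, with $\chi_0\neq0$ and
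$\chi_\rho$ monic. It sends $t^\alpha$ to $\chi_\rho(\alpha)t^{\alpha+\rho}$
plus lower powers, so the roots of $\chi_\rho$ are the negatives of the
exponents at infinity. Extracting the coefficient of $t^{n+\rho}$
gives~\eqref{eq:rec} with $\psi_j(X)=\chi_{\rho-j}(X+j)$. \Cox

\subsection{Number fields}\label{ss:nf}

We use two classical results. The first is proved in~\cite[Chapter~I]{Lang}.

\begin{lem}[Siegel's lemma]\label{lem:siegel}
There is a computable constant $c_K$ with the following property. Consider
$m$ homogeneous linear equations in $m'>m$ unknowns, whose coefficients lie in
$\OO$ and satisfy $\|\cdot\|\leq Y$, where $Y\geq1$. Then there is a nonzero
solution over $\OO$ with $\|\cdot\|\leq c_K(c_Km'Y)^{m/(m'-m)}$. \Cox
\end{lem}

A prime ideal $\pp$ of $\OO$ has \Em{degree one} if its norm is a prime
number. The second result is Landau's prime ideal theorem, in the form
\begin{equation}\label{eq:PIT}
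\sum_{\deg\pp=1,\ \Norm\pp\leq Y}\log\Norm\pp=Y+o(Y).
\end{equation}
The error term is effective~\cite{LO}. For $K=\Q$ this is the prime number
theorem. Applying it to $K(e^{2\pi i/T})$ shows that, for each $T\geq1$,
infinitely many degree one primes of $K$ have norm congruent to $1$
modulo~$T$.

\subsection{Lucas congruences}\label{ss:lucas}

\begin{defn}\label{def:mult}
Let $a$ and $b$ be globally bounded, and let $i_0\in\N$. We say that $a$ is a
\Em{multiplier for $b$ from $i_0$} if there are $\ee\in(0,1]$ and $p_0$ such
that
\begin{equation}\label{eq:lucas}
b_{i+mp}\equiv a_m\,b_i\pmod\pp
\qquad(m\in\N,\ \ i_0\leq i\leq\ee p)
\end{equation}
for every degree one prime $\pp$ of norm $p\geq p_0$. We always take $p_0$
large enough that all terms are $\pp$-integral.
\end{defn}

We are free to decrease $\ee$ and increase $p_0$. Hence the sequences with a
given multiplier from $0$ form a $K[X]$-module that is stable under $\sigma$.
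The termwise product of two sequences has the termwise product of their
multipliers as a multiplier.

Now let $Q$ be a polynomial in $\zz=(z_1,\ldots,z_d)$ with $Q(0)=1$, let $P$
be a Laurent polynomial, and let $e\geq1$. Fix a nonzero $\rr\in\N^d$ and put
\begin{equation}\label{eq:ab}
a_n:=[\zz^{n\rr}]\,\frac1Q,\qquad b_n:=[\zz^{n\rr}]\,\frac{P}{Q^e}.
\end{equation}
Since $P$ may have negative exponents, rays that do not start at the origin
are included. Let $\Delta$ be the Newton polytope of $Q$, that is, the convex
hull of its exponents. It contains the origin.

\begin{defn}
The vector $\rr$ is \Em{outward} for $Q$ if $\uu+\tau\rr\notin\Delta$ for
every nonzero lattice point $\uu\in\Delta$ and every real $\tau>0$.
\end{defn}

Suppose $\rr$ is outward, and describe $\Delta$ by finitely many rational
linear inequalities. For each nonzero lattice point $\uu\in\Delta$, one of the
inequalities that is tight at $\uu$ must fail at $\uu+\tau\rr$. This gives a
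linear form $\ell_\uu$ that attains its maximum over $\Delta$ at $\uu$ and has
$\ell_\uu(\rr)>0$. Let $i_0\in\N$ be any integer such that
\begin{equation}\label{eq:i0}
i_0\,\ell_\uu(\rr)>\ell_\uu(\nn)-e\,\ell_\uu(\uu)
\end{equation}
for all such $\uu$ and all exponents $\nn$ of $P$. Since
$\ell_\uu(\uu)\geq\ell_\uu(0)=0$, we may take $i_0=1$ when $P=1$.

\begin{example}\label{eg:outward}
(i) Suppose $Q$ is \Em{multi-affine}, meaning of degree at most one in each
variable. Then $\Delta$ lies in the unit cube, and each nonzero lattice point
of $\Delta$ has a coordinate equal to $1$. Every $\rr$ with positive
coordinates is outward.

(ii) Let $\zz=(\xx,y)$ and $Q=1-yB(\xx)$, where $B$ is any polynomial. Every
nonzero lattice point of $\Delta$ has last coordinate $1$, which is the
maximum over $\Delta$. Every $\rr$ with $r_d>0$ is outward, with $\ell_\uu$
the last coordinate. If $P$ does not involve $y$, we may take $i_0=0$.
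\end{example}

The next lemma follows the usual Frobenius argument;
compare~\cite[Section~3]{BSY} and~\cite{RY,Straub}.

\begin{lem}\label{lem:cong}
Suppose $P$ and $Q$ have coefficients in $K$ and $\rr$ is outward. Then the
sequences~\eqref{eq:ab} are globally bounded, and $a$ is a multiplier for $b$
from $i_0$. The constants $M$, $\ee$ and $p_0$ are computable.
\end{lem}

\noindent{\sc Proof:} Global boundedness follows by expanding
$1/Q=\sum_j(1-Q)^j$. Let $\pp$ be a degree one prime of norm $p>e$ at which
the coefficients of $P$ and $Q$ are integral. Then $Q(\zz)^p\equiv Q(\zz^p)$
modulo $\pp$, so $P/Q^e\equiv G(\zz)/Q(\zz^p)$ with $G:=PQ^{p-e}$. Therefore
$$b_{i+mp}\equiv\sum_{\uu\in\Z^d}\left([\zz^{i\rr+p\uu}]\,G\right)
\left([\zz^{m\rr-\uu}]\,\frac1Q\right)\pmod\pp .$$
If the first factor is nonzero, then for some exponent $\nn$ of $P$,
\begin{equation}\label{eq:support}
i\rr+p\uu-\nn\in(p-e)\Delta\subseteq p\Delta .
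\end{equation}
For $i\leq\ee p$, this places $\uu$ within distance $\ee|\rr|+|\nn|/p$ of
$\Delta$. Lattice points outside $\Delta$ are at distance bounded away from
zero, so $\uu\in\Delta$ once $\ee$ is small and $p$ is large. If $\uu\neq0$,
applying $\ell_\uu$ to~\eqref{eq:support} gives
$i\,\ell_\uu(\rr)\leq\ell_\uu(\nn)-e\,\ell_\uu(\uu)$, which is false for
$i\geq i_0$. Only $\uu=0$ remains, so $b_{i+mp}\equiv a_m[\zz^{i\rr}]G$. The
case $m=0$ shows that $[\zz^{i\rr}]G\equiv b_i$. \Cox

\section{Identifying the zero set}\label{sec:ident}

If a sequence $a$ has a nonzero term of positive index, define its
\Em{period} to be $\gcd\{n\geq1:a_n\neq0\}$. The first theorem says that the
congruence~\eqref{eq:lucas} controls the zeros of a P-recursive sequence. The
two results after it are its consequences for generating functions.

\begin{thm}[sequences with a multiplier]\label{th:abstract}
Let $a$ and $b$ be globally bounded P-recursive sequences in $K$, with $a$ a
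multiplier for $b$ from $i_0$. Suppose that $a$ is not eventually zero, and
let $q$ be its period. If $b_{i_1}\neq0$ for some $i_1\geq i_0$, then
$b_n\neq0$ for all sufficiently large $n\equiv i_1\pmod q$.
\end{thm}

\begin{thm}[zeros along an outward ray]\label{th:rational}
Let $P$ and $Q$ have complex coefficients, let $\rr$ be outward for $Q$, and
define $a$, $b$ and $i_0$ by~\eqref{eq:ab} and~\eqref{eq:i0}. Suppose that
$a_n\neq0$ for some $n\geq1$, and let $q$ be the period of $a$. Then on each
residue class modulo $q$, either $b_n=0$ for all $n\geq i_0$, or $b_n=0$ for
only finitely many $n$.
\end{thm}

For the function $1/Q$ itself, the hypothesis on $a$ excludes only the case
where every $n\geq1$ is a zero. For constant terms the excluded case is just
as simple.

\begin{cor}[constant terms]\label{cor:ct}
Let $\Lambda$ and $g$ be complex Laurent polynomials in any number of
variables.
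\begin{enumerate}[(i)]
\item Suppose the Newton polytope of $\Lambda$ contains the origin. Then the
sequence $\ct(\Lambda^n)$ has a period $q$, and $\ct(\Lambda^n)\neq0$ for all
large multiples $n$ of $q$. On each residue class modulo $q$, the sequence
$\ct(g\Lambda^n)$ is identically zero or has finitely many zeros.
\item Otherwise, $\ct(g\Lambda^n)=0$ for all large $n$.
\end{enumerate}
\end{cor}

All three rest on the following proposition. It says that a vector of
sequences with a common multiplier cannot lie, infinitely often, in a given
subspace of small relative dimension.

\begin{pr}[nonvanishing]\label{pr:main}
Let $v(n)\in K^N$, $n\in\N$, be column vectors with the following properties.
\begin{enumerate}[(a)]
\item The $N$ coordinate sequences are globally bounded, and their germs are
linearly independent over $K(X)$.
\item For all large $n$ we have $\psi(n)\,v(n)=A(n)\,v(n+1)$, where $A$ is an
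$N\times N$ matrix over $K[X]$ and $\psi$ is a monic polynomial with only
rational roots.
\item The coordinates have a common multiplier $c$ from $0$, and $c$ has a gap
bound $\gamma$.
\end{enumerate}
Let $E$ be an $s\times N$ matrix over $K[X]$ of rank $s$, where
\begin{equation}\label{eq:s}
s>\left(1-\frac1{\gamma\kappa}\right)N .
\end{equation}
Then $E(n)\,v(n)\neq0$ for all sufficiently large $n$.
\end{pr}

\noindent{\sc Proof:} A row vector $y$ over $K(X)$ with $yA=0$ would satisfy
$yv=0$, so $\det A\neq0$ by~(a). Shifting the index of $v$ and $E$ by a
constant preserves the hypotheses. We may therefore assume that~(b) holds, and
that $\psi(n)\det A(n)\neq0$, for all $n\in\N$. Then $v(n)\neq0$ for every
$n$, since otherwise $v$ would vanish from $n$ on.

Scale $E$ to have entries in $\OO[X]$. Let $\beta$ be the largest degree of an
entry of $A$. Choose $M$ satisfying~\eqref{eq:gb} for every coordinate of $v$,
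and such that $M\alpha\in\Z$ for every root $\alpha$ of $\psi$. Choose $\ee$
and $p_0$ so that~\eqref{eq:lucas} holds, with multiplier $c$, for every
coordinate. Fix a rational $\eta$ with $0<\eta<1/((3\beta+4)N)$ and
\begin{equation}\label{eq:eta}
(1-3\eta)\left(s-1+\frac1{\gamma\kappa}\right)
>s\left(1-\frac1N+(3\beta+1)\eta\right).
\end{equation}
This is possible because at $\eta=0$ the inequality is~\eqref{eq:s}. For a
large integer $l$, put
$$L:=\left\lceil\frac{N-1+\eta}{N}\,l\right\rceil,\qquad
J:=\lceil3\eta l\rceil,\qquad L':=L+\beta J,\qquad l':=l-J .$$
The upper bound on $\eta$ gives $L'\leq l'$ for large $l$. Below, $C$ denotes
a constant, not always the same, which depends on the data and on $\eta$. It
does not depend on $l$, on $n$, or on the parameter $D$ introduced in Step~4.

\medskip\noindent{\em Step 1: interpolation.}
For $0\leq i<l$ put $\tilde v(i):=M^lv(i)$, a vector in $\OO^N$ with
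$\|\tilde v(i)\|\leq M^{2l}$. We seek
$$u(X)=\sum_{h=0}^{L-1}u_h\binom Xh\quad(u_h\in\OO^N)
\qquad\mbox{and}\qquad\lambda_0,\ldots,\lambda_{l-1}\in\OO$$
such that
\begin{equation}\label{eq:interp}
u(i)=\lambda_i\,\tilde v(i)\qquad(0\leq i<l).
\end{equation}
These are $Nl$ equations in $NL+l\geq Nl+\eta l$ unknowns, with coefficients
bounded by $M^{2l}$. Lemma~\ref{lem:siegel} gives a nonzero solution with all
$\|\lambda_i\|\leq e^{Cl}$. Since no $\tilde v(i)$ is zero, $u\neq0$.

\medskip\noindent{\em Step 2: further interpolating vectors.}
Define an operator on $K(X)^N$ by $(\Theta w)(X):=A(X)\,w(X+1)$. By~(b)
and~\eqref{eq:interp},
\begin{equation}\label{eq:theta}
(\Theta^ju)(i)=\lambda_{i+j}\,\psi(i)\psi(i+1)\cdots\psi(i+j-1)\,\tilde v(i)
\qquad(0\leq i<l-j).
\end{equation}
The product of values of $\psi$ can be divided by a large factorial. Indeed,
with $\alpha$ running over the roots of $\psi$ with multiplicity,
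$$\frac{\psi(i)\cdots\psi(i+j-1)}{j!^{\deg\psi}}
=\prod_\alpha\binom{i+j-1-\alpha}{j}.$$
Each binomial coefficient has modulus at most $2^{l+|\alpha|+1}$. It is
$p$-integral for $p\nmid M$. For $p\mid M$, its $p$-adic valuation is at least
$-j\,{\rm ord}_pM-{\rm ord}_p(j!)\geq-2j\,{\rm ord}_pM$. It therefore lies in
$M^{-2l}\Z$. Define
$$w_j:=\left(\frac{M^{2l}}{j!}\right)^{\deg\psi}\Theta^ju\qquad(0\leq j\leq J).$$
We have shown that
\begin{equation}\label{eq:values}
w_j(i)\in\OO\cdot\tilde v(i)\quad\mbox{and}\quad\|w_j(i)\|\leq e^{Cl}
\qquad(0\leq i<l').
\end{equation}

The vector $w_j$ is polynomial of degree less than $L'\leq l'$, so it is
determined by these values. Newton's formula gives
$$w_j(X)=\sum_{h<L'}w_{jh}\binom Xh,\qquad
w_{jh}=\sum_{i=0}^h(-1)^{h-i}\binom hi\,w_j(i).$$
Thus $w_{jh}\in\OO^N$ and $\|w_{jh}\|\leq e^{Cl}$. For $n\geq l$ we have
$\sum_{h<L'}\binom nh\leq(n/l)^{L'}(1+l/n)^n\leq(n/l)^{L'}e^l$, whence
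\begin{equation}\label{eq:size}
w_j(n)\in\OO^N\quad\mbox{and}\quad\|w_j(n)\|\leq e^{Cl}\,(n/l)^{L'} .
\end{equation}
If $p>l$ is prime and $n\equiv i\pmod p$, then
$\binom nh\equiv\binom ih\pmod p$ for $h<L'$. In that case
\begin{equation}\label{eq:modp}
w_j(n)\equiv w_j(i)\pmod{p\,\OO^N}.
\end{equation}

\medskip\noindent{\em Step 3: the zero estimate.}
We claim that for large $l$ and every integer $n\geq l$, the vectors
$w_0(n),\ldots,w_J(n)$ span $K^N$.

First we show that $W:=\det(u,\Theta u,\ldots,\Theta^{N-1}u)$ is a nonzero
polynomial. Let $\mu\geq1$ be least such that $\Theta^\mu u$ lies in the
$K(X)$-span $\UU$ of $u,\ldots,\Theta^{\mu-1}u$. Then $\dim\UU=\mu$ and
$\Theta\UU\subseteq\UU$. The module $\UU\cap K[X]^N$ has torsion-free quotient,
so it is a direct summand of $K[X]^N$. Hence its values at $X=i$ form a
subspace $U(i)\subseteq K^N$ of dimension exactly $\mu$. For $i\in\N$,
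stability under $\Theta$ gives $A(i)U(i+1)\subseteq U(i)$, with equality
because $A(i)$ is invertible. By~(b), $v(i)\in U(i)$ therefore implies
$v(i+1)\in U(i+1)$.

Since $u$ is nonzero of degree less than $l$, we have $u(i)\neq0$ for some
$0\leq i<l$. For this $i$, equation~\eqref{eq:interp} gives $v(i)\in U(i)$.
Thus $v(n)\in U(n)$ for all $n\geq i$. If $\mu<N$, a nonzero polynomial row
vector annihilates $\UU$, and so it annihilates the germ of $v$. This
contradicts~(a). Hence $\mu=N$ and $W\neq0$.

The degree of $W$ is at most $(N-1+\eta)l+\beta N^2$. At each of the points
$i=0,\ldots,l-N$, all $N$ columns are multiples of $v(i)$
by~\eqref{eq:theta}, so $W$ vanishes there to order at least $N-1$. This
leaves at most $\eta l+(\beta+1)N^2$ other roots. For large $l$ we can
therefore find $0\leq j\leq2\eta l$ with $W(n+j)\neq0$, and then $j+N-1\leq J$.
Finally,
$$\det(\Theta^ju,\ldots,\Theta^{j+N-1}u)(n)
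=\det A(n)\cdots\det A(n+j-1)\cdot W(n+j)\neq0,$$
which proves the claim.

\medskip\noindent{\em Step 4: a nonzero algebraic integer.}
Fix an integer $D\geq2/\ee$, to be chosen at the end. Suppose that
$E(n)v(n)=0$ for a large $n$, and take $l:=\lfloor n/D\rfloor$. From now on,
$o(\cdot)$ refers to $n\to\infty$ with $D$ fixed. For large $n$ the matrix
$E(n)$ has rank $s$. By Step~3 there are $j_1,\ldots,j_s\leq J$ with
$$\delta:=\det\left(E(n)w_{j_1}(n),\ldots,E(n)w_{j_s}(n)\right)\neq0 .$$
This number lies in $\OO$. The entries of $E(n)$ grow polynomially,
so~\eqref{eq:size} gives
\begin{equation}\label{eq:upper}
\frac{\log|\Norm\delta|}{\kappa l}
\leq s\left(1-\frac1N+(3\beta+1)\eta\right)\log D+C+o(1).
\end{equation}

\medskip\noindent{\em Step 5: the prime factors of $\delta$.}
For $1\leq m\leq\ee D/2$, let $\PP_m$ be the set of prime numbers $p$ with
$$\frac{n-l'}{m}<p\leq\frac nm .$$
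For $p\in\PP_m$ put $i:=n-mp$, so that $0\leq i<l'$. Since $n-l'\geq n/2$, we
have $p>n/(\ee D)\geq l/\ee$. In particular $p>l$ and $i<\ee p$. It follows
that $m=\lfloor n/p\rfloor$, so the sets $\PP_m$ are disjoint. Only finitely
many $m$ occur. Hence, for large $n$, all these primes exceed $p_0$, and each
nonzero $c_m$ that occurs is a unit at every prime ideal above them.

Fix $p\in\PP_m$ and put $y:=E(n)\tilde v(i)\in\OO^s$. By~\eqref{eq:values}
and~\eqref{eq:modp}, every column of the determinant $\delta$ lies in
$\OO y+p\,\OO^s$. Expand by multilinearity. Terms containing $y$ twice vanish,
so
$$\delta\in p^{s-1}\,{\mathfrak a}_p,\qquad
\mbox{where }{\mathfrak a}_p:=(p,y_1,\ldots,y_s)\subseteq\OO .$$
Now suppose that $c_m\neq0$, and let $\pp$ be a degree one prime of norm $p$.
By~(c),
$$0=M^lE(n)\,v(i+mp)\equiv c_m\,y\pmod\pp .$$
Thus every such $\pp$ divides ${\mathfrak a}_p$. The ideals attached to
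different $p$ are coprime, so
$$\log|\Norm\delta|\ \geq\ \kappa(s-1)\sum_m\sum_{p\in\PP_m}\log p
\ +\sum_{m:\,c_m\neq0}\ \sum_{\Norm\pp\in\PP_m}\log\Norm\pp .$$
By~\eqref{eq:PIT}, applied to $\Q$ and to $K$, both inner sums equal
$l'/m+o(l)$. Moreover, by the gap bound,
$$\sum_{m\leq\ee D/2}\frac1m\geq\log\frac{\ee D}{2}
\qquad\mbox{and}\qquad
\sum_{m\leq\ee D/2,\ c_m\neq0}\frac1m\geq\frac1\gamma\log\frac{\ee D}{2\gamma}.$$
Since $l'/l\to1-3\eta$, we obtain
\begin{equation}\label{eq:lower}
\frac{\log|\Norm\delta|}{\kappa l}
\geq(1-3\eta)\left(s-1+\frac1{\gamma\kappa}\right)\log D-C-o(1).
\end{equation}

By~\eqref{eq:eta}, the coefficient of $\log D$ is larger in~\eqref{eq:lower}
than in~\eqref{eq:upper}. The constants $C$ do not depend on $D$. Choose $D$ so
that, apart from the terms $o(1)$, the lower bound exceeds the upper bound by
at least $1$. The two bounds are then incompatible for all large $n$. \Cox

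\begin{unremark}
The inequality~\eqref{eq:s} must be strict. Take $K=\Q$,
$c_n=\ct(x+x^{-1})^n$, $v(n)=(c_n,c_{n+1})^T$ and $E=(1,0)$. Then $\gamma=2$,
the two sides of~\eqref{eq:s} are equal, and $E(n)v(n)=0$ for all odd $n$.
\end{unremark}

The equation $b_n=0$ is a single linear condition, whereas the proposition
requires many. We will produce many by multiplying this equation by all
monomials of high degree in the shifts of $b$. The next two lemmas show that
no rank is lost in doing so.

\begin{lem}\label{lem:spread}
Let $u$ have a multiplier $c$ from $0$, where $c$ has period $1$. If $u$ has
one nonzero term, then it has infinitely many nonzero terms in every
arithmetic progression.
\end{lem}

\noindent{\sc Proof:} Fix a modulus $T$. Suppose that $u_i\neq0$ and
$c_m\neq0$, with $m\geq1$. Choose a degree one prime $\pp$ of arbitrarily large
norm $p\equiv1\pmod T$, at which $c_mu_i$ is a unit. By~\eqref{eq:lucas},
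$u_{i+mp}\neq0$, and $i+mp\equiv i+m\pmod T$. The permitted values of $m$ have
greatest common divisor $1$, so they generate $\Z/T\Z$ as a semigroup.
Repeating the step therefore reaches every residue class, at arbitrarily
large indices. \Cox

\medskip
The second lemma is a form of a standard fact about difference rings;
compare~\cite[Chapters~1 and~3]{PS}.

\begin{lem}\label{lem:prime}
Let $b$ be P-recursive, and let $\RR$ be the $K(X)$-algebra of germs generated
by the $\sigma^jb$, $j\in\Z$. There are a prime ideal $\qq$ of $\RR$ and an
arithmetic progression on which every element of $\qq$ is eventually zero.
\end{lem}

\noindent{\sc Proof:} By~\eqref{eq:rec}, the algebra $\RR$ is finitely
generated. It is also reduced, so it has finitely many minimal primes
$\qq_1,\ldots,\qq_h$, and their product is zero. The automorphism $\sigma$
permutes them, so some power $\sigma^T$ with $T\geq1$ fixes each one. Choose
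a finite generating set $S_j$ for each $\qq_j$. Then finitely many identities
of two kinds hold in $\RR$. First, $g_1\cdots g_h=0$ whenever $g_j\in S_j$ for
all $j$. Second, for $g\in S_j$, the germ $\sigma^Tg$ is an $\RR$-linear
combination of $S_j$.

Represent the germs involved by sequences, and choose $n_1$ so that these
identities hold termwise for $n\geq n_1$. By the first kind, there is a $j$ for
which all of $S_j$ vanishes at $n_1$. By the second kind and induction, all of
$S_j$ vanishes on $n_1+T\N$. Take $\qq=\qq_j$. \Cox

\medskip
\noindent{\sc Proof of Theorem~\ref{th:abstract}:} By~\eqref{eq:lucas},
$$b_{i_1+q(i+mp)}\equiv a_{qm}\,b_{i_1+qi}\pmod\pp$$
for $0\leq i\leq\ee p/(2q)$ and large $p$. We may therefore make the
replacements
\begin{equation}\label{eq:normalize}
b_n\ \mbox{ by }\ b_{i_1+qn},\qquad a_n\ \mbox{ by }\ a_{qn}.
\end{equation}
Now $a$ has period $1$, it is a multiplier for $b$ from $0$, and $b_0\neq0$. We
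must show that $b_n\neq0$ for all large $n$. Let $\gamma$ be a gap bound for
$a$. By Lemma~\ref{lem:spread}, the germ of $b$ is nonzero. Choose a recurrence
for $b$ as in Corollary~\ref{cor:roots}. Its order $\rho$ is at least $1$.

For $k\geq0$, let $\M_k$ be the $K[X]$-module of germs generated by the
monomials of degree $k$ in $b,\sigma b,\ldots,\sigma^{\rho-1}b$. It is finitely
generated and torsion-free, hence free. Its rank $H(k)$ satisfies
$1\leq H(k)\leq\binom{k+\rho-1}{\rho-1}$. Since $H$ does not grow
exponentially, there is a $k\geq1$ with
\begin{equation}\label{eq:H}
H(k-1)>\left(1-\frac1{\gamma\kappa}\right)H(k).
\end{equation}

For each $j$, every element of $\M_j$ is represented by a globally bounded
sequence with multiplier $(a_m^j)_m$ from $0$. By Lemma~\ref{lem:spread}, a
nonzero element of $\M_j$ is not eventually zero on any progression. It
therefore lies outside the prime ideal $\qq$ of Lemma~\ref{lem:prime}. A
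product of two elements outside $\qq$ is nonzero, so multiplication by $b$ is
an injective map from $\M_{k-1}$ to $\M_k$.

Let $v'$ and $v$ be column vectors of such sequences, representing bases of
$\M_{k-1}$ and $\M_k$. Then
\begin{equation}\label{eq:E}
b_n\,v'(n)=E(n)\,v(n)
\end{equation}
for all large $n$, where $E$ is an $H(k-1)\times H(k)$ matrix over $K[X]$. By
injectivity, $E$ has rank $H(k-1)$.

The vector $v$ satisfies hypotheses~(a) and~(c) of Proposition~\ref{pr:main},
with $c_m=a_m^k$. The recurrence shows that $\psi_0\M_1\subseteq\sigma\M_1$,
and hence $\psi_0^k\M_k\subseteq\sigma\M_k$. The coordinates of $\sigma v$
generate $\sigma\M_k$, so~(b) holds with $\psi=\psi_0^k$.
Inequality~\eqref{eq:s} is~\eqref{eq:H}. The proposition shows that the right
side of~\eqref{eq:E} is nonzero for all large $n$, and therefore so is $b_n$.
\Cox

\medskip
\noindent{\sc Proof of Theorem~\ref{th:rational}:} Suppose that
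$b_{i_1}\neq0$ with $i_1\geq i_0$. We must show that $b_n\neq0$ for all large
$n\equiv i_1\pmod q$.

Assume first that the coefficients lie in a number field. By
Lemma~\ref{lem:cong}, $a$ is a multiplier for $b$ from $i_0$, and for itself
from $1$. If $a_m\neq0$ with $m\geq1$, then $a_{m+mp}\equiv a_m^2\not\equiv0$
modulo infinitely many primes $\pp$. Thus $a$ is not eventually zero, and
Theorem~\ref{th:abstract} applies.

In general, choose positive indices $m_1,\ldots,m_h$ with greatest common
divisor $q$ and with every $a_{m_j}\neq0$. Let $S\subseteq\C$ be the
$\Q$-algebra generated by the nonzero coefficients of $P$ and $Q$, their
inverses, and the inverses of $b_{i_1},a_{m_1},\ldots,a_{m_h}$. By the
Nullstellensatz there is a homomorphism $\phi$ from $S$ onto a number field.
It preserves the exponents of $P$ and $Q$, so $\rr$ remains outward and $i_0$
still satisfies~\eqref{eq:i0}. Since $Q(0)=1$, it commutes with coefficient
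extraction. The sequence $\phi(a_n)$ has period $q$, and
$\phi(b_{i_1})\neq0$. By the first case, $\phi(b_n)\neq0$ for all large
$n\equiv i_1\pmod q$, and so $b_n\neq0$. \Cox

\medskip
\noindent{\sc Proof of Corollary~\ref{cor:ct}:} In case~(ii), some linear form
is positive on the exponents of $\Lambda$, hence on those of $g\Lambda^n$ for
large $n$.

In case~(i), the theorem of Duistermaat and van der Kallen~\cite{DK} gives
$\ct(\Lambda^n)\neq0$ for some $n\geq1$. Choose a nonnegative integer vector
$\rr'$ such that $B:=\xx^{\rr'}\Lambda$ is a polynomial. Take $Q=1-yB$, $P=g$,
$e=1$ and $\rr=(\rr',1)$. Then $a_n=\ct(\Lambda^n)$ and $b_n=\ct(g\Lambda^n)$.
By Example~\ref{eg:outward}(ii), Theorem~\ref{th:rational} applies with
$i_0=0$. The assertion about $\ct(\Lambda^n)$ is the case $g=1$, where $b_0=1$.
\Cox

\begin{unremark}
The same argument covers $P/(1-yB)^e$ on every ray $\rr=(\rr',r_d)$ with
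$r_d>0$. If $a_n=0$ for all $n\geq1$, then~\cite{DK} applied to
$\xx^{-\rr'}B^{r_d}$ shows that $\rr$ is outside the cone generated by
$\Delta$. In that case $b$ is eventually zero.
\end{unremark}

\begin{example}
In~\eqref{eq:cos} we have $f_{nn}=\ct(x^{-1}+1-cx^2)^n$ and $f_{11}=1$. Thus,
for every complex $c$, only finitely many $f_{nn}$ vanish.

For an example in higher dimension, let $(g_{ij})$ be a complex $d\times d$
matrix, and repeat each row and each column $n$ times. The permanent of the
resulting matrix is $n!^d\ct(\Lambda^n)$, where
$\Lambda=\prod_i\sum_jg_{ij}z_j/z_i$. If the original permanent is nonzero,
then so is the enlarged one for all large $n$.
\end{example}

\begin{example}[many dominant terms]\label{eg:many}
Let $\alpha_1,\ldots,\alpha_h$ be distinct algebraic numbers of modulus one,
let $Q=\prod_j(1-\alpha_jt)$, and write $G=Q^{-1/h}=\sum a_nt^n$. Singularity
analysis gives
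$$a_n=n^{1/h-1}\Big(\sum_jC_j\alpha_j^n+O(1/n)\Big),\qquad C_j\neq0 .$$
The sequence $a$ is P-recursive, globally bounded and not eventually zero. Let
$K$ contain the $\alpha_j$ and the $h^{th}$ roots of unity. A large degree one
prime then has norm $p\equiv1\pmod h$, and $G\equiv Q^{(p-1)/h}G(t^p)$. The
first factor has degree $p-1$, so $a$ is a multiplier for itself from $0$.
Theorem~\ref{th:abstract} and the algorithm below apply, however many of the
phases $\alpha_j$ are multiplicatively independent.
\end{example}

\section{Effective computation}\label{sec:computation}

The proof of Proposition~\ref{pr:main} derives its contradiction from a single
large zero. It therefore bounds the zeros, once its constants are known. The
remaining task is to compute the modules $\M_k$. In this section a P-recursive
sequence is given by a recurrence and enough terms to determine it.

\subsection{Linear relations}

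The following lemma is known; compare Feng~\cite{Feng}. We include the short
argument.

\begin{lem}\label{lem:relations}
Given finitely many P-recursive sequences in $K$, one can compute a basis for
the $K(X)$-linear relations among their germs.
\end{lem}

\noindent{\sc Proof:} Adjoin shifts until the germs form a column vector $w$
with $\sigma w=\Phi w$, where $\Phi$ is invertible over $K(X)$. It is enough to
compute the space $\mathcal N$ of rows $y$ with $yw=0$. This space is stable
under $y\mapsto\sigma(y)\Phi$. Suppose it has dimension $\mu\geq1$, and let
$\omega$ be its vector of Pl\"ucker coordinates, scaled to have coprime
polynomial entries. Then $\sigma(\omega)\cdot\wedge^\mu\Phi=\lambda\omega$ for
some nonzero $\lambda\in K(X)$. In other words, $\omega$ times a
hypergeometric term solves the system $\sigma(y)\cdot\wedge^\mu\Phi=y$.

Convert this system to a scalar recurrence by means of a cyclic vector, and
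apply Petkov\v{s}ek's algorithm~\cite{Petkovsek}, which finds all
hypergeometric solutions. It yields finitely many finite-dimensional
$\overline\Q$-spaces of rational vectors, and $\omega$ is proportional to a
member of one of them. This bounds the degree of $\omega$. Trying every $\mu$
gives a bound $h$ that is valid whatever $\mathcal N$ is.

By Cramer's rule, $\mathcal N$ has a basis of polynomial rows of degree at most
$h$. Such rows are the $K$-linear relations among the finitely many germs
$X^iw_j$ with $i\leq h$. These germs satisfy a common computable recurrence, so
their $K$-linear relations are determined by finitely many terms. \Cox

\medskip
Apply the lemma to the monomials of degree $k$ in
$b,\ldots,\sigma^{\rho-1}b$. Smith normal form over $K[X]$ then gives a basis
of $\M_k$, and expresses every monomial in that basis. In particular $H(k)$,
the matrix $E$ in~\eqref{eq:E} and the matrix $A$ in hypothesis~(b) are
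computable.

\subsection{Computing the zero set}

\begin{alg}[Computation of $\{n:b_n=0\}$]\label{alg:1}
The input is a pair of sequences $a,b$ as in Theorem~\ref{th:abstract},
together with $M$, $i_0$, $\ee$ and $p_0$.
\begin{enumerate}
\item {\bf (period)} Find the least $m\geq1$ with $a_m\neq0$. Decide which
residue classes modulo $m$ contain a nonzero term of $a$. Let $q$ be the
greatest common divisor of $m$ and those residues.
\item {\bf (main loop)} For each residue class modulo $q$, decide whether
$b_n=0$ for all $n\geq i_0$ in the class. If so, record this progression.
Otherwise:
\begin{itemize}
\item Find $i_1\geq i_0$ in the class with $b_{i_1}\neq0$, and pass to the
sequences~\eqref{eq:normalize}. Compute a gap bound $\gamma$ for $a$.
\item Enumerate recurrences~\eqref{eq:rec} over $K$ in which $\psi_0$ is monic
with rational roots, until one is satisfied by $b$.
\item Compute $H(1),H(2),\ldots$ until~\eqref{eq:H} holds. For this $k$,
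compute $v'$, $v$, $A$ and $E$.
\item Compute an index beyond which~\eqref{eq:E} holds and $E(n)v(n)\neq0$.
Convert it to an index of the original sequence.
\end{itemize}
\item {\bf (remaining zeros)} Evaluate the original sequence up to the largest
of these indices and $i_0$. Output the zeros found and the recorded
progressions.
\end{enumerate}
\end{alg}

\begin{thm}\label{th:alg}
Algorithm~\ref{alg:1} halts and returns the zero set of $b$. In particular, the
zero sets in Theorem~\ref{th:rational} and Corollary~\ref{cor:ct} are computable
when the coefficients are algebraic.
\end{thm}

\noindent{\sc Proof:} The vanishing tests concern P-recursive sequences, and
are decidable by Section~\ref{ss:rec}. The search for a recurrence ends by
Corollary~\ref{cor:roots}. The search for $k$ uses Lemma~\ref{lem:relations},
and ends because $H$ grows at most polynomially.

It remains to justify the last item of the main loop. Equation~\eqref{eq:E} and
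hypothesis~(b) are identities between germs of P-recursive sequences, so they
hold from a computable index. The coordinates of $v$ are explicit polynomials
in $X$ and the shifts of $b$, so their constants $M$, $\ee$ and $p_0$ are
computable. So are the integer roots of $\psi\det A$ and the integers at which
$E$ drops rank.

Now follow the proof of Proposition~\ref{pr:main}. First choose $\eta$. The
constants $C$ are then explicit in terms of $\eta$, the data and the constant
of Lemma~\ref{lem:siegel}, and they determine $D$. Next compute $c_m$ for
$m\leq\ee D/2$, and bound the primes at which the nonzero values are not
units. The terms $o(1)$ in~\eqref{eq:upper} and~\eqref{eq:lower} come from
rounding, from the polynomial growth of $E(n)$, and from~\eqref{eq:PIT}. All
three have effective bounds. We can therefore compute an index beyond
which~\eqref{eq:upper} and~\eqref{eq:lower} are incompatible.

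For the last assertion, Lemma~\ref{lem:cong} and~\cite{Lipshitz} supply the
input. In case~(ii) of Corollary~\ref{cor:ct}, the sequence is zero from a
computable index. \Cox

\subsubsection*{Discussion of the cases left open}

If $\rr$ is not outward, several lattice points may survive in the proof of
Lemma~\ref{lem:cong}. The direction of $v(i+mp)$ modulo $\pp$ then depends on
$m$ and $p$ as well as on $i$, and no single interpolation
problem~\eqref{eq:interp} serves all the primes. Rubel's question for general
diagonals is not settled here, even in two variables. Extending
Theorem~\ref{th:alg} to every $Q$ would solve the Skolem Problem, which is the
case $d=1$.

Within the outward case, the bound on the last zero is far too large for
practical use, and it is not uniform in $\rr$. Also, for algebraic
coefficients, nonvanishing gives only the lower bound $|b_n|\geq C^{-n}$ that
comes from taking norms. We do not prove that $|f_{nn}|^{1/n}$
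in~\eqref{eq:cos} converges to $R$ for every algebraic $c>0$.

\begin{thebibliography}{99}

\bibitem{Andre} Y. Andr\'e. S\'eries Gevrey de type arithm\'etique, I.
{\em Ann. of Math.} 151 (2000), 705--740.

\bibitem{survey} P. Bacik, T. Karimov, F. Luca, J. Nieuwveld, J. Ouaknine,
D. Purser and J. Worrell. A survey of the Skolem and Positivity Problems for
linear recurrence sequences. Preprint, 2026.

\bibitem{BMP} Y. Baryshnikov, S. Melczer and R. Pemantle. Stationary points at
infinity for analytic combinatorics. {\em Found. Comput. Math.} 22 (2022).

\bibitem{BBY} J. Bell, S. Burris and K. Yeats. On the set of zero coefficients
of a function satisfying a linear differential equation.
{\em Math. Proc. Cambridge Philos. Soc.} 153 (2012), 235--247.

\bibitem{Bezivin} J.-P. B\'ezivin. Une g\'en\'eralisation du th\'eor\`eme de
Skolem--Mahler--Lech. {\em Quart. J. Math. Oxford} 40 (1989).

\bibitem{BSY} A. Bostan, A. Straub and S. Yurkevich. On the representability of
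sequences as constant terms. arXiv:2212.10116.

\bibitem{CC} D. V. Chudnovsky and G. V. Chudnovsky. Applications of Pad\'e
approximations to Diophantine inequalities in values of $G$-functions. In
{\em Lecture Notes in Math.} 1135, Springer, 1985.

\bibitem{Deng} Z. Deng. A proof of the common root conjecture for Legendre
polynomials. arXiv:2609.22330.

\bibitem{DHP} T. DeVries, J. van der Hoeven and R. Pemantle. Automatic
asymptotics for coefficients of smooth, bivariate rational functions.
arXiv:1108.1209.

\bibitem{DK} J. J. Duistermaat and W. van der Kallen. Constant terms in powers
of a Laurent polynomial. {\em Indag. Math.} 9 (1998), 221--231.

\bibitem{DGS} B. Dwork, G. Gerotto and F. Sullivan. {\em An Introduction to
$G$-Functions}. Princeton University Press, 1994.

\bibitem{Feng} R. Feng. On the computation of the Galois group of linear
difference equations. {\em Math. Comp.} 87 (2018).

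\bibitem{KM} B. Kadets and D. Mangoubi. Root sharing and $2$-adic interpolation
for Legendre polynomials. arXiv:2611.09312.

\bibitem{LO} J. Lagarias and A. Odlyzko. Effective versions of the Chebotarev
density theorem. In {\em Algebraic Number Fields}, Academic Press, 1977.

\bibitem{Lang} S. Lang. {\em Introduction to Transcendental Numbers}.
Addison-Wesley, 1966.

\bibitem{Lipshitz} L. Lipshitz. The diagonal of a $D$-finite power series is
$D$-finite. {\em J. Algebra} 113 (1988), 373--378.

\bibitem{LOW} F. Luca, J. Ouaknine and J. Worrell. A universal Skolem set of
positive lower density. In {\em Proceedings of MFCS}, 2022.

\bibitem{MS} S. Melczer and B. Salvy. Effective coefficient asymptotics of
multivariate rational functions via semi-numerical algorithms for polynomial
systems. {\em J. Symbolic Comput.} 103 (2021).

\bibitem{Methfessel} C. Methfessel. On the zeros of recurrence sequences with
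non-constant coefficients. {\em Arch. Math.} 74 (2000).

\bibitem{PWM} R. Pemantle, M. Wilson and S. Melczer. {\em Analytic Combinatorics
in Several Variables}, second edition. Cambridge University Press, 2024.

\bibitem{PZ} A. Perelli and U. Zannier. On recurrent mod $p$ sequences.
{\em J. Reine Angew. Math.} 348 (1984).

\bibitem{Petkovsek} M. Petkov\v{s}ek. Hypergeometric solutions of linear
recurrences with polynomial coefficients. {\em J. Symbolic Comput.} 14 (1992),
243--264.

\bibitem{PS} M. van der Put and M. Singer. {\em Galois Theory of Difference
Equations}. Lecture Notes in Math. 1666, Springer, 1997.

\bibitem{RY} E. Rowland and R. Yassawi. Automatic congruences for diagonals of
rational functions. {\em J. Th\'eor. Nombres Bordeaux} 27 (2015).

\bibitem{Rubel} L. Rubel. Some research problems about algebraic differential
equations. {\em Trans. Amer. Math. Soc.} 280 (1983).

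\bibitem{Stanley} R. Stanley. Differentiably finite power series.
{\em European J. Combin.} 1 (1980), 175--188.

\bibitem{Straub} A. Straub. Partial Lucas-type congruences. arXiv:2511.01174.

\bibitem{Wibmer} M. Wibmer. Skolem--Mahler--Lech type theorems and
Picard--Vessiot theory. {\em J. Eur. Math. Soc.} 17 (2015), 523--533.

\end{thebibliography}

\end{document}
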